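\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\op}{\operatorname}
\newcommand{\pr}{\mathbb{P}^1}
\newcommand{\kb}{\overline{k}}
\newcommand{\ga}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\xx}{\mathcal{X}}
\newcommand{\fix}{\op{Fix}_{\gamma}}
\newcommand{\hyp}{\op{hyp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Counting hyperelliptic curves with eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Nart's formula for the number of hyperelliptic curves of genus $g$ over a finite field of odd characteristic. The main step is to decide whether a symmetry of the branch locus lifts to the curve over the ground field. We read the answer from the two eigenvalues of the symmetry. The same count gives the number of self-dual curves.
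\end{abstract}

\section*{Introduction}
This note contains a short proof of Nart's formula \cite[Thm.~4.3]{N} for the number $\hyp(g)$ of $k$-isomorphism classes of hyperelliptic curves of genus $g$ over a finite field $k$ of odd characteristic (Theorem \ref{formula}). These classes are the orbits of $\op{PGL}_2(k)$ on separable binary forms of degree $n=2g+2$, taken up to square factors. By Burnside's lemma one must count, for each invertible matrix $M$, the forms $F$ such that $F\circ M=cF$ with $c$ a square.

The difficulty is to decide when $c$ is a square. In \cite{N}, $c$ is written as a product of local factors, one for each zero of $F$, and a cocycle identity reduces the question to representatives of the conjugacy classes. For the classes with no rational fixed point, the product is then telescoped along every orbit, the orbit of $\infty$ being treated separately, and the outcome is analyzed with discrete logarithms. We know of no other proof; the sequel \cite{DN} quotes this one. In section 2 we expand $F$ at a single eigenvector of $M$ instead. This shows at once, for every $M$, that
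$$
c=\beta^n\qquad\mbox{or}\qquad c=\alpha\beta^{n-1},
$$
where $\alpha,\beta$ are the eigenvalues of $M$. Euler's criterion then settles the question.

For the rest of the count, \cite{N} imports results on conjugacy classes and centralizers, on quotient varieties, and on the numbers of rational sets of four varieties. In section 3 two short lemmas take their place. We sort the group elements by their fixed points, so that no centralizers are needed, and one generating function gives all the polynomials in the formula. Section 4 deduces the number of self-dual curves.

The use of Burnside's lemma and the splitting of an invariant set into fixed points and free orbits are taken from \cite{N}. Counting invariant sets through a quotient map and a zeta function is the method of \cite{LMNX} and \cite{MN}; see also \cite[Thm.~1.3]{DN}. The description of curves by binary forms (as in \cite[Sec.~2]{H}), the normal forms of M\"obius transformations, and the expression of the multiplier of a form through eigenvalues are all classical. Over $\mathbb C$, Pagani \cite{P} also studies the lifts of a symmetry through its fixed points. Our contribution is to use these tools to shorten the proof. The only result on curves that we quote is Theorem \ref{std}.

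\bigskip
\noindent{\bf Notations.} Throughout, $k=\mathbb F_q$ has odd characteristic $p$, $\kb$ is an algebraic closure, and $\sg$ is the map $x\mapsto x^q$. We write $\pr$ for $\pr(\kb)$. A {\it rational $d$-set} is a $\sg$-stable subset of $\pr$ with $d$ elements. We fix $g\ge2$ and put $n=2g+2$ and $\Gamma=\op{PGL}_2(k)$, so that $|\Gamma|=q(q^2-1)$. Euler's function is denoted by $\varphi$, and $[x]_{\rm condition}$ stands for $x$ if the condition holds and for $0$ otherwise.

\section{Classification of hyperelliptic curves by binary forms}
A {\it hyperelliptic curve} over $k$ is a smooth, projective, geometrically irreducible curve of genus at least $2$ with a $k$-morphism of degree two to the projective line. A nonzero binary form over $k$ is {\it separable} if its zeros in $\pr$ are simple. For a separable form $F$ of degree $n$, let $C_F$ be the smooth projective model of $y^2=F(x,1)$. The following is standard \cite[Props.~6.2.3, 6.2.4]{S}.

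\begin{theorem}\label{std}
Up to $k$-isomorphism, the hyperelliptic curves of genus $g$ over $k$ are exactly the curves $C_F$. Moreover, $k(x)$ is the only rational subfield of index two in $k(C_F)$.
\end{theorem}

Let $\xx$ be the set of separable forms of degree $n$ over $k$, modulo multiplication by $(k^*)^2$. A matrix $M\in\op{GL}_2(k)$ acts by $F\mapsto F\circ M$. Scalar matrices act trivially on $\xx$ because $n$ is even, so $\Gamma$ acts on $\xx$.

\begin{proposition}\label{class}
The number of orbits of $\Gamma$ on $\xx$ is $\hyp(g)$.
\end{proposition}

\begin{proof}
By Theorem \ref{std}, any $k$-isomorphism $k(C_G)\to k(C_F)$ extends an automorphism $x\mapsto\ga(x)$ of $k(x)$, with $\ga\in\Gamma$. A given $\ga$, with matrix $M$, extends in this way if and only if $G(\ga(x),1)/F(x,1)$ is a square in $k(x)$. As $n$ is even, this means that the rational function $(G\circ M)/F$ is a square. Its zeros and poles are simple, so it is a square if and only if it is a constant in $(k^*)^2$.
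\end{proof}

Each rational $n$-set $S$ is the zero set of exactly two elements of $\xx$, represented by $F$ and $\nu F$ with $\nu\in k^*$ a nonsquare. If $\ga\in\Gamma$ has matrix $M$ and $\ga(S)=S$, then $F\circ M=cF$ for some $c\in k^*$. Put
$$
\chi(\ga,S):=c^{(q-1)/2}=\pm1.
$$
Then $\ga$ fixes both elements if $\chi(\ga,S)=1$, and exchanges them otherwise. Hence Burnside's lemma gives
\begin{equation}\label{burn}
\hyp(g)=\frac2{|\Gamma|}\,\bigl|\{(\ga,S)\mid \ga(S)=S,\ \chi(\ga,S)=1\}\bigr|,
\end{equation}
where $\ga$ runs over $\Gamma$ and $S$ over the rational $n$-sets.

\section{Computation of $\chi(\ga,S)$}
The fixed points of $\ga\in\Gamma$ in $\pr$ are the eigenlines of its matrix. For $\ga\neq1$ they form a rational set $\fix$ with one or two elements. We say that $\ga$ has {\it type $i$} if exactly $i$ of them are rational. Thus $\fix$ is a conjugate pair for type $0$, a single point for type $1$, and a pair of rational points for type $2$. The next statement is equivalent to \cite[Thm.~3.4]{N}.

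\begin{theorem}\label{sign}
Let $\ga\in\Gamma$ have order $m$ and preserve the rational $n$-set $S$. Then $\chi(\ga,S)=1$, except possibly in three cases:
\begin{enumerate}
\item[\rm(a)] $\ga$ has type $0$ and $\fix\cap S=\emptyset$. Here $\chi(\ga,S)=1$ if and only if $2m\mid 2g+2$.
\item[\rm(b)] $\ga$ has type $0$ and $\fix\subseteq S$. Here $\chi(\ga,S)=1$ if and only if $2m\mid 2g+q+1$.
\item[\rm(c)] $\ga$ has type $2$ and $\fix\subseteq S$. Here $\chi(\ga,S)=1$ if and only if $2m\mid q-1$.
\end{enumerate}
\end{theorem}

The proof rests on one observation.

\begin{lemma}\label{eigen}
Let $F$ be a separable form of degree $n$ with $F\circ M=cF$. Let $v\in\kb^{\,2}$ be an eigenvector of $M$ with eigenvalue $\beta$, and let $\alpha$ be the other eigenvalue (possibly equal to $\beta$). Put $e=1$ if $F(v)=0$, and $e=0$ otherwise. Then $c=\alpha^e\beta^{n-e}$.
\end{lemma}

\begin{proof}
Complete $v$ to a basis $v,w$, so that $Mw=\alpha w+\mu v$ for some $\mu$. Since $F$ is separable, the lowest term of the polynomial $F(v+tw)$ is $ft^e$, with $f\ne0$. Therefore the lowest term of
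$$
cF(v+tw)=F\bigl((\beta+\mu t)v+\alpha t\,w\bigr)
$$
is $cft^e$ on the left and $\alpha^e\beta^{n-e}ft^e$ on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sign}]
Let $F$ be a separable form with zero set $S$. Apply the lemma to a matrix of $\ga$, choosing the fixed point $[v]$ outside $S$ if possible. With $\zeta=\alpha/\beta$ we have $c=\zeta^e\beta^{2g+2}$, so
$$
\chi(\ga,S)=\zeta^{e(q-1)/2}\,\bigl(\beta^{q-1}\bigr)^{g+1}.
$$
If $\ga$ is the identity or has type $1$ or $2$, then $\beta\in k^*$ and $\chi(\ga,S)=\zeta^{e(q-1)/2}$. This is $1$ when $\zeta=1$ or $e=0$. The only case left is (c), where it is $\zeta^{(q-1)/2}$.

If $\ga$ has type $0$, then $\alpha=\beta^q$, that is, $\beta^{q-1}=\zeta$. The set $S$ contains neither or both of the conjugate fixed points. We get $\chi(\ga,S)=\zeta^{(2g+2)/2}$ in case (a), and $\chi(\ga,S)=\zeta^{(2g+q+1)/2}$ in case (b).

In all three cases the matrix is diagonalizable over $\kb$, so $\zeta$ has order exactly $m$. This gives the stated conditions.
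\end{proof}

\section{Counting the orbits}
Let $B$ be a rational set with one or two points, $i$ of which are rational. Put
$$
\eps=i-1\in\{-1,0,1\},\qquad V=\pr\setminus B.
$$
For $\eps=0$ there are $q+1$ such sets $B$, and for $\eps=\pm1$ there are $q(q+\eps)/2$.

\begin{lemma}\label{normal}
If $\eps=0$, there are $q-1$ elements of $\Gamma$ with fixed set $B$, all of order $p$. If $\eps=\pm1$, the elements with fixed set $B$ are the nontrivial elements of a cyclic group of order $q-\eps$.

For any of these elements $\ga$, of order $m$, all $\ga$-orbits in $V$ have $m$ points, and the $\ga$-stable rational $md$-sets of $V$ are in bijection with the rational $d$-sets of $V$.
\end{lemma}

\begin{proof}
If $\eps=0$ or $1$, choose a coordinate $u$ over $k$ in which $B=\{\infty\}$ or $B=\{0,\infty\}$. If $\eps=-1$ and $B=\{\theta,\theta^q\}$, take $u=(x-\theta)/(x-\theta^q)$; in this coordinate $B=\{0,\infty\}$ and $\sg$ acts by $u\mapsto u^{-q}$. A M\"obius transformation over $\kb$ lies in $\Gamma$ if and only if it commutes with $\sg$. So the elements with fixed set $B$ are the maps $\ga$ in the following table, and the first assertions follow.
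$$
\begin{array}{c|c|c|l|c}
\eps&V&\sg(u)&\qquad\qquad\ga(u)&\pi(u)\\\hline
0&\kb&u^q&u+b,\quad b\in k^*&u^p-b^{p-1}u\\
\pm1&\kb^{\,*}&u^{\eps q}&\zeta u,\quad \zeta^{q-\eps}=1,\ \zeta\ne1&u^m
\end{array}
$$
In both rows, $\pi\colon V\to V$ is onto and commutes with $\sg$. Its fibres have $m$ points and are the $\ga$-orbits. The bijection is $T\mapsto\pi^{-1}(T)$.
\end{proof}

Define polynomials $A_0(d),A_1(d),A_2(d)$ in $q$, with integer coefficients, by
\begin{equation}\label{defA}
\sum_{d\ge1}A_i(d)\,t^d=\frac{t(1-t)}{(1-qt)(1-\eps t^2)},\qquad \eps=i-1.
\end{equation}
Equivalently, $A_i(1)=1$, $A_i(2)=q-1$, and $A_i(d)=\eps A_i(d-2)+q^{d-1}-q^{d-2}$ for $d\ge3$. This recursion identifies them with the polynomials of \cite{N}:
$$
A_1(d)=q^{d-1}-q^{d-2}\quad(d\ge2),\qquad A_2(d)=\frac{q^d-(-1)^d}{q+1},
$$
$$
A_0(d)=\frac{q^{d+1}-q^d-(-1)^{\lceil d/2\rceil}q+(-1)^{\lceil (d-1)/2\rceil}}{q^2+1}.
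$$

\begin{lemma}\label{sets}
For $d\ge1$, the number of rational $d$-sets of $V$ is $(q-\eps)A_i(d)$.
\end{lemma}

\begin{proof}
We count $\sg$-stable effective divisors by degree. Those on $\pr$ correspond to nonzero forms over $k$ up to scalars, so their generating series is $1/((1-t)(1-qt))$. Those supported on $B$ have series $1/((1-t)(1-\eps t))$. Hence those supported on $V$ have series $Z(t)=(1-\eps t)/(1-qt)$. Each of them is uniquely $D_1+2D_2$, with $D_1$ a rational set of $V$ and $D_2$ a $\sg$-stable effective divisor on $V$. So the rational sets of $V$ have series
$$
\frac{Z(t)}{Z(t^2)}=\frac{(1-\eps t)(1-qt^2)}{(1-qt)(1-\eps t^2)}=1+(q-\eps)\,\frac{t(1-t)}{(1-qt)(1-\eps t^2)}.
$$
Comparison with (\ref{defA}) gives the result.
\end{proof}

We can now evaluate (\ref{burn}).

\begin{theorem}[Nart]\label{formula}
For every odd prime power $q$ and every $g\ge2$,
\begin{align*}
\hyp(g)=2q^{2g-1}
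&+\sum_{1<m\mid 2g+2}\Bigl(\varphi(m)\left[A_0\left(\tfrac{2g+2}m\right)\right]_{m\mid q+1,\ \frac{2g+2}m\ {\rm even}}\\
&\qquad\qquad+\varphi(m)\left[A_2\left(\tfrac{2g+2}m\right)\right]_{m\mid q-1}
+2\left[A_1\left(\tfrac{2g+2}m\right)\right]_{m=p}\Bigr)\\
&+\sum_{1<m\mid 2g+1}\Bigl(2\varphi(m)\left[A_2\left(\tfrac{2g+1}m\right)\right]_{m\mid q-1}
+2\left[A_1\left(\tfrac{2g+1}m\right)\right]_{m=p}\Bigr)\\
&+\sum_{1<m\mid 2g}\varphi(m)\Bigl(\left[A_0\left(\tfrac{2g}m\right)\right]_{m\mid q+1,\ \frac{2g}m\equiv\frac{q+1}m\ ({\rm mod}\ 2)}\\
&\qquad\qquad+\left[A_2\left(\tfrac{2g}m\right)\right]_{m\mid q-1,\ \frac{q-1}m\ {\rm even}}\Bigr).
\end{align*}
\end{theorem}

\begin{proof}
Separate the rational $n$-sets according to whether they contain $\infty$. By Lemma \ref{sets} with $B=\{\infty\}$, their total number is $qA_1(n)+qA_1(n-1)=q^{2g}(q^2-1)$. So $\ga=1$ contributes $2q^{2g-1}$ to (\ref{burn}).

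Now let $\ga\ne1$ have type $i$ and order $m$, and let $R\subseteq\fix$ be a rational $r$-set; note that $n-r>0$. By Lemmas \ref{normal} and \ref{sets}, the number of $\ga$-stable rational $n$-sets $S$ with $S\cap\fix=R$ is
$$
(q-\eps)\,A_i\left(\frac{n-r}m\right)\quad\mbox{ if } m\mid n-r,
$$
and zero otherwise. By Lemma \ref{normal}, the number of elements of type $i$ and order $m$ is $q^2-1$ for $\eps=0$, $m=p$, and $\varphi(m)\,q(q+\eps)/2$ for $\eps=\pm1$, $1<m\mid q-\eps$. No other orders occur. Multiplying these two numbers by $2(q-\eps)/|\Gamma|$ gives the weights $2$ and $\varphi(m)$ in the table below. Its last three columns give the number of choices for $R$.
$$
\begin{array}{c|c|c|ccc}
i&m&\mbox{weight}&r=0&r=1&r=2\\\hline
0&1<m\mid q+1&\varphi(m)&1^{\rm(a)}&0&1^{\rm(b)}\\
1&m=p&2&1&1&0\\
2&1<m\mid q-1&\varphi(m)&1&2&1^{\rm(c)}
\end{array}
$$
For each $m$ dividing $n-r$, an entry contributes to (\ref{burn}) its product with the weight and with $A_i((n-r)/m)$. By Theorem \ref{sign}, the three marked entries count only when the corresponding condition holds, and the others always count. Since $m\mid n-r$ and $m\mid q-\eps$, these conditions read
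$$
\mbox{(a) }\ \tfrac{2g+2}m\mbox{ even},\qquad
\mbox{(b) }\ \tfrac{2g}m\equiv\tfrac{q+1}m\ ({\rm mod}\ 2),\qquad
\mbox{(c) }\ \tfrac{q-1}m\mbox{ even}.
$$
The columns $r=0,1,2$ are then the three sums in the statement.
\end{proof}

For example, when $g=2$ the terms with $m=2$ add up to $q^2$, and those with $m=3$ add up to $2q-2$ in every characteristic. Together with $m=4,5,6$ they give
$$
\hyp(2)=2q^3+q^2+2q-2+[2]_{3\mid q-1}+[8]_{5\mid q-1}+[2]_{p=5}+[2]_{q\equiv1,3\ ({\rm mod}\ 8)},
$$
in agreement with \cite[Table 1]{N}.

\section{The number of self-dual curves}
The curve $C_F$ is called {\it self-dual} if it is $k$-isomorphic to $C_{\nu F}$ for a nonsquare $\nu\in k^*$. Let $\op{sd}(g)$ be the number of $k$-isomorphism classes of such curves of genus $g$. The terms discarded in the last proof give \cite[Thm.~5.1]{N}.

\begin{theorem}[Nart]\label{sd}
For every odd prime power $q$ and every $g\ge2$,
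\begin{align*}
\op{sd}(g)=&\sum_{1<m\mid 2g+2}\varphi(m)\left[A_0\left(\tfrac{2g+2}m\right)\right]_{m\mid q+1,\ \frac{2g+2}m\ {\rm odd}}\\
&+\sum_{1<m\mid 2g}\varphi(m)\Bigl(\left[A_0\left(\tfrac{2g}m\right)\right]_{m\mid q+1,\ \frac{2g}m\not\equiv\frac{q+1}m\ ({\rm mod}\ 2)}\\
&\qquad\qquad\qquad+\left[A_2\left(\tfrac{2g}m\right)\right]_{m\mid q-1,\ \frac{q-1}m\ {\rm odd}}\Bigr).
\end{align*}
\end{theorem}

\begin{proof}
Over each $\Gamma$-orbit of rational $n$-sets lies either one self-dual class or two classes that are not self-dual. So $\hyp(g)+\op{sd}(g)$ is twice the number of these orbits. By Burnside's lemma, this is the right side of (\ref{burn}) with the condition on $\chi$ dropped. Hence $\op{sd}(g)$ is $2/|\Gamma|$ times the number of pairs with $\chi(\ga,S)=-1$. These come from the three marked entries of the table, when their conditions fail.
\end{proof}

\end{document}
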